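\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}
\title{Greedy paths and absolutely minimal Lipschitz extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{absolutely minimal Lipschitz extension, comparison principle, length space, tug-of-war}
\maketitle

\section{Introduction and preliminaries}

\subsection{Overview}

Peres, Schramm, Sheffield and Wilson \cite{PSSW} proved that bounded Lipschitz data on any subset of a length space have exactly one absolutely minimal extension. They obtained the extension as the limiting value of a random-turn game called tug-of-war, and for this construction the data need only be bounded below. We give a short, self-contained proof of their theorem in the same generality, including the convergence of the game values at a linear rate. (A \textbf{length space} is a metric space in which the distance between two points equals the infimum of the lengths of the paths joining them. It need not be complete, separable or locally compact.)

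The main difficulty is to compare a subsolution $p$ with a supersolution $v$ on an infinite graph, where $p-v$ may have no maximum. We do this by following a single path. At each step, the path increases whichever of $e^{tp}$ and $e^{-tv}$ can be increased more. Convexity of the exponential makes the gain in that function exceed the loss in the other by a definite amount. Their sum is bounded, so the path reaches the boundary, and letting $t\searrow0$ gives $p\le v$.

Uniqueness follows from this argument (Lemma~\ref{l.comp}) and an observation of Armstrong and Smart (Lemma~\ref{l.ball}). Neither existence nor uniqueness uses probability, which enters only when we identify the extension with the value of the game.

\subsection{Tug-of-war and its values}

Let $(X,E)$ be a connected undirected graph, with loops and infinite degrees allowed. Fix a nonempty set $Y\subset X$ and a function $F:Y\to\R$ that is bounded below. In \textbf{tug-of-war}, a token starts at $x\in X$, and on each turn a fair coin decides which of two players moves it to a neighboring vertex. As soon as the token is at some $y\in Y$, play stops and player~II pays $F(y)$ to player~I. Strategies may depend on the whole history.

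The \textbf{value for player~I}, $u_\I(x)$, is the supremum over his strategies of the infimum over his opponent's strategies of the expected payoff. Here a pair of strategies that fails to stop the game almost surely is scored as $-\infty$. The \textbf{value for player~II}, $u_\II(x)$, is the corresponding infimum of suprema, with such pairs scored as $+\infty$. Thus $u_\I\le u_\II$, and the game \textbf{has a value} if the two agree.

On a length space $(X,d)$, \textbf{$\eps$-tug-of-war} is played on the graph $E_\eps$ that joins $x$ and $y$ whenever $d(x,y)<\eps$. Its value is denoted by $u^\eps$, and $\lim_{\eps\searrow0}u^\eps$ is the \textbf{continuum value}.

\subsection{Absolutely minimal extensions}

For $A\subset X$, let $\Lip_Au$ be the least $K\ge0$ such that $|u(x)-u(y)|\le K\,d(x,y)$ for all $x,y\in A$. A Lipschitz function $u:X\to\R$ that agrees with $F$ on $Y$ is an \textbf{absolutely minimal (AM) extension} of $F$ if $\Lip_Uu=\Lip_{\partial U}u$ for all open $U\subset X\setminus Y$.

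The following is \cite[Theorem~1.4]{PSSW}, together with the case of \cite[Theorem~1.3]{PSSW} to which it refers. (The results of that paper on running payoffs are separate, and we do not treat them.)

\begin{theorem}\label{t.main}
Let $X$ be a length space, let $Y\subset X$ be nonempty, and let $F:Y\to\R$ be bounded below, with $L:=\Lip_YF<\infty$.
\begin{enumerate}
\item For every $\eps>0$, $\eps$-tug-of-war has a value $u^\eps$. The continuum value $u$ exists, and $\|u^\eps-u\|_\infty\le18L\eps$.
\item The function $u$ is an AM extension of $F$, and it is the smallest one. Moreover, $\Lip_Xu=L$.
\item If $F$ is bounded, then it has only one AM extension.
\end{enumerate}
\end{theorem}

AM extensions go back to Aronsson \cite{Ar}, and existence theorems on metric spaces were proved by Mil'man \cite{Mi} and Juutinen \cite{Ju}. On bounded Euclidean domains, uniqueness is due to Jensen \cite{Je}; later proofs include \cite{BB,ACJ} and the very short one of Armstrong and Smart \cite{AS1}. Armstrong and Smart take extrema over balls to pass to a difference equation, a step that works on any length space (see \cite[Lemma~10]{NS}). They then follow Le Gruyer \cite{LG} in examining the set where a difference of two functions attains its maximum, and here they use compactness.

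We know of two earlier ways to compare solutions on an arbitrary graph. In \cite{PSSW}, a player backtracks through the region of small slope, and a history-dependent supermartingale controls the payoff. Han and Wang argue analytically. They first treat sets lying within bounded distance of their boundary, by propagating estimates from near-maximum points \cite[Theorem~1.2]{HW1}. They then reduce to that case by rebuilding the subsolution on the region of small slope, in the manner of \cite{CGW}, and obtain a result that also allows sublinear growth \cite[Theorem~1.5]{HW2}. So the statement of Lemma~\ref{l.comp} is known. Our contribution is its proof, in which the path stays out of the region of small slope, so that there is nothing to backtrack through or rebuild. Two of its ingredients are familiar: slopes increase along paths of steepest ascent \cite{CEG,PSSW}, and a convex change of variable makes a subsolution strict \cite{BB}.

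For convergence we compare the step sizes $\eps$ and $2\eps$, as in \cite{PSSW}. That paper uses two auxiliary ``favored'' games, a coupling with the original game, and further supermartingale arguments to identify the limit. We use two explicit supersolutions instead (Lemma~\ref{l.half}), the second of which was suggested by the favored games.

\medskip

Section~\ref{s.graph} treats graphs, and Section~\ref{s.length} proves Theorem~\ref{t.main}. A reader who wants only uniqueness needs just Sections~\ref{ss.comp}, \ref{ss.prelim} and~\ref{ss.unique}. All citations are for credit; no proof depends on them.

\section{Discrete comparison and game values}\label{s.graph}

\subsection{Comparison along a greedy path}\label{ss.comp}

Throughout this section $(X,E)$ is a connected undirected graph and $\rho$ is its graph distance. For $w:X\to\R$ bounded on at least one side, put
\[
T^+w(x):=\sup_{y\sim x}w(y),\qquad T^-w(x):=\inf_{y\sim x}w(y).
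\]
Omitting the usual prefix ``infinity,'' we call $w$ \textbf{subharmonic} at $x$ if $2w(x)\le T^+w(x)+T^-w(x)$, \textbf{superharmonic} at $x$ if the reverse inequality holds, and \textbf{harmonic} at $x$ if both do. For $U\subset X$, let $\partial_EU$ be the set of vertices outside $U$ that have a neighbor in $U$.

\begin{lemma}\label{l.comp}
Let $U\subsetneq X$. Suppose that $p:X\to\R$ is bounded above and subharmonic on $U$, and that $v:X\to\R$ is bounded below and superharmonic on $U$. If $p\le v$ on $\partial_EU$, then $p\le v$ on $U$.
\end{lemma}

\begin{proof}
Let $q:=-v$, and let $M>0$ be an upper bound for $p$ and $q$. Fix $t>0$. The functions $P:=e^{t(p-M)}$ and $Q:=e^{t(q-M)}$ take values in $(0,1]$. For $x\in U$, define the largest available gain
\[
m(x):=\sup_{y\sim x}\,\max\{P(y)-P(x),\,Q(y)-Q(x)\}.
\]
Since $T^+p(x)\ge p(x)$, we have $0\le m(x)\le1$. If $y\sim x$, exponentiating the inequality $2p(x)\le p(y)+T^+p(x)$ gives $P(x)^2\le P(y)\,(P(x)+m(x))$. Hence
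\begin{equation}\label{e.loss}
P(x)-P(y)\le m(x)-\frac{m(x)^2}{P(x)+m(x)}\le m(x)-\frac{m(x)^2}{2}\,,
\end{equation}
and the same holds for $Q$.

\smallskip
\noindent\textbf{Claim:} For each $x_0\in U$ there is $z\in\partial_EU$ with $(P+Q)(z)\ge(P+Q)(x_0)$.
\smallskip

By \eqref{e.loss}, a step from a vertex where $m=0$ cannot decrease $P+Q$. Follow any path from $x_0$ to $X\setminus U$ until it leaves $U$ or meets a vertex where $m>0$. In the first case we are done, so we may assume that $m(x_0)>\delta$ for some $\delta>0$.

From a vertex $x\in U$ with $m(x)>\delta$, step to a neighbor $y$ at which one of $P,Q$ has risen by more than $\max\{\delta,\,m(x)-\delta^2/4\}$. By \eqref{e.loss}, the other has fallen by at most $m(x)-\delta^2/2$, so $P+Q$ has risen by at least $\delta^2/4$. One of $P,Q$ falls by more than $\delta$ on the reverse step from $y$ to $x$. Therefore, if $y\in U$, then \eqref{e.loss} at $y$ gives $m(y)>\delta$, and we can repeat. Since $P+Q\le2$, the path must leave $U$. This proves the claim.

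Let $s:=\max\{p(z),q(z),0\}\le M$. As $p(z)+q(z)\le0$, one of $p(z),q(z)$ is at most $s$ and the other is at most $-s$. Thus
\[
2+t\,(p+q)(x_0)\le e^{tp(x_0)}+e^{tq(x_0)}\le e^{tp(z)}+e^{tq(z)}\le2\cosh(tM).
\]
Subtract $2$, divide by $t$, and let $t\searrow0$ to get $(p+q)(x_0)\le0$.
\end{proof}

\subsection{The smallest harmonic extension}

For the rest of this section, $Y\ne\emptyset$ and $F:Y\to\R$ is bounded below and Lipschitz with respect to $\rho$. The next two lemmas are standard applications of Perron's method and of comparison with cones; compare \cite{ACJ,AS2,HW1}.

For $K\ge0$, the \textbf{cone} $c+K\rho(\cdot,z)$ is superharmonic at every $x\ne z$, because some neighbor of $x$ is one step closer to $z$ and none is more than one step farther. Let $\mathcal V$ be the family of functions $v:X\to\R$ that are bounded below, superharmonic on $X\setminus Y$, and at least $F$ on $Y$. It contains $F(z)+K\rho(\cdot,z)$ when $z\in Y$ and $K$ is large. By Lemma~\ref{l.comp} with $p$ constant, each member is at least $\inf F$. Hence
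\[
h(x):=\inf_{v\in\mathcal V}v(x)
\]
is finite, and $h\ge\inf F$.

\begin{lemma}\label{l.perron}
The function $h$ extends $F$ and is harmonic on $X\setminus Y$. If $U\subset X\setminus Y$, and $v$ is bounded below, superharmonic on $U$ and at least $h$ on $\partial_EU$, then $v\ge h$ on $U$.
\end{lemma}

\begin{proof}
The operators $T^\pm$ are monotone, so $h\in\mathcal V$. Let $h'$ equal $F$ on $Y$ and $\frac12(T^+h+T^-h)$ elsewhere. Then $h'\le h$, so $T^+h'+T^-h'\le2h'$ on $X\setminus Y$. Thus $h'\in\mathcal V$, which forces $h'=h$.

For the second assertion, let $\tilde v$ equal $\min\{v,h\}$ on $U$ and $h$ elsewhere. We have $\tilde v\le h$ on $X$ and $\tilde v\le v$ on $U\cup\partial_EU$. At each $x\notin Y$, either $\tilde v(x)=h(x)$, or $x\in U$ and $\tilde v(x)=v(x)$. In both cases $\tilde v$ is superharmonic at $x$. So $\tilde v\in\mathcal V$, and $\tilde v\ge h$.
\end{proof}

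\begin{lemma}\label{l.lip}
Let $U\subset X\setminus Y$, let $D\supset\partial_EU$, and let $K,c\ge0$. If
\begin{equation}\label{e.lip}
|h(x)-h(z)|\le K\rho(x,z)+c
\end{equation}
holds for all $x,z\in D$, then it holds for all $x,z\in U\cup D$.
\end{lemma}

\begin{proof}
Suppose $z$ is such that \eqref{e.lip} holds for all $x\in D$. Then $h$ lies between the two functions $h(z)\pm(K\rho(\cdot,z)+c)$ on $D\cup\{z\}$, which contains $\partial_E(U\setminus\{z\})$. Lemmas~\ref{l.comp} and~\ref{l.perron}, applied on $U\setminus\{z\}$, give \eqref{e.lip} for all $x\in U$. By hypothesis this argument applies to each $z\in D$. By the symmetry of \eqref{e.lip}, it then applies to each $z\in U$.
\end{proof}

\subsection{Existence of a game value}

\begin{theorem}\label{t.value}
We have $u_\I=u_\II=h$.
\end{theorem}

\begin{proof}
We begin with two elementary observations from \cite{PSSW}, valid for any nonempty terminal set and any payoff that is bounded below. First, either player can end the game by always stepping toward a fixed terminal vertex, since that player's lead in the coin tosses almost surely reaches the initial distance. Hence $\inf F\le u_\I\le u_\II\le\sup F$.

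Second, if $u_\I$ is finite, then it is superharmonic on $X\setminus Y$. Indeed, starting from $x\notin Y$, player~I can move to a chosen $y\sim x$ if he wins the first toss, and after the first turn use a strategy within $\eta$ of optimal for the position reached. This gives $2u_\I(x)\ge u_\I(y)+T^-u_\I(x)-2\eta$ for all $y\sim x$ and $\eta>0$. Symmetrically, if the payoff is bounded, then $u_\II$ is subharmonic on $X\setminus Y$.

It suffices to prove $u_\II\le h$, for then $u_\I\in\mathcal V$ and so $h\le u_\I$. When $F$ is bounded, this inequality is immediate from Lemma~\ref{l.comp}.

For unbounded $F$, add a constant so that $F\ge0$, and hence $h\ge0$. For $n\ge1$, consider the game with terminal set $Y_n:=Y\cup\{h\ge n\}$ and the bounded payoff $\min\{h,2n\}$. By Lemma~\ref{l.comp}, its value for player~II is at most $h$. If $x\notin Y_n$, then $T^+h(x)\le2h(x)<2n$, so the truncation does not affect a game started outside $Y_n$. Thus, given $\eta>0$, player~II can bring the token from any $x$ to $Y_n$ almost surely, with the expected value of $h$ on arrival at most $h(x)+\eta2^{-n}$. (If $x\in Y_n$, no move is needed.)

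In the original game started at $x_0$, let her do this for $n=1,2,\dots$ in succession, and let $\xi_n\in Y_n$ be the position after stage $n$. Then $\E[h(\xi_n)]\le h(x_0)+\eta$, so $\Pr[\xi_n\notin Y]\le(h(x_0)+\eta)/n$. The game therefore ends almost surely, and $h(\xi_n)$ is eventually equal to the payoff. Fatou's lemma gives $u_\II(x_0)\le h(x_0)+\eta$.
\end{proof}

\section{AM extensions and the continuum value on a length space}\label{s.length}

\subsection{Preliminaries}\label{ss.prelim}

Let $X,Y,F,L$ be as in Theorem~\ref{t.main}. For $r>0$, let $T^+_rw(x)$ and $T^-_rw(x)$ be the supremum and infimum of $w$ over the open ball $B_r(x)$, and put $T^\pm_0w:=w$. The operators $T^\pm_r$ are those of the graph $E_r$, and we use the terms \textbf{$r$-subharmonic} and \textbf{$r$-superharmonic} for that graph. Write
\[
X_r:=\{x\in X:d(x,Y)\ge r\}.
\]

In a length space, $B_r(x)$ meets $B_s(y)$ exactly when $d(x,y)<r+s$. Consequently $T^-_rT^-_s=T^-_{r+s}$. Also, for integers $j\ge1$, the graph distance $\rho_\eps$ of $E_\eps$ satisfies $\rho_\eps(x,y)\le j$ exactly when $d(x,y)<j\eps$. In particular, $E_\eps$ is connected and $d\le\eps\rho_\eps\le d+\eps$.

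The symmetry of $d$ gives $T^+_rT^-_rw\le w\le T^-_rT^+_rw$. It follows, as observed in \cite{AS1}, that $T^-_rw$ is $r$-superharmonic at every point $x$ where
\begin{equation}\label{e.mid}
w(x)+T^-_{2r}w(x)\le2\,T^-_rw(x).
\end{equation}

\subsection{Uniqueness}\label{ss.unique}

The next lemma combines \cite[Lemma~5]{AS1} with the usual argument that AM functions can be compared with cones \cite{CEG,ACJ,CD}.

\begin{lemma}\label{l.ball}
Let $w$ be an AM extension of $F$. Then $\inf F\le w\le\sup F$. For every $\eps>0$, the function $T^-_\eps w$ is $\eps$-superharmonic on $X_{2\eps}$, and $T^+_\eps w$ is $\eps$-subharmonic there.
\end{lemma}

\begin{proof}
Let $\phi=c-K\,d(x,\cdot)$ with $K\ge0$. Suppose that $U\subset X\setminus Y$ is open, that $x\notin U$, and that $w<\phi$ on $U$ and $w=\phi$ on $\partial U$. We claim that $U$ is empty. We have $\Lip_{\overline U}w=\Lip_Uw=\Lip_{\partial U}w\le K$. If $y\in U$, then any path from $x$ to $y$, of length $\ell$ say, meets $\partial U$ at some $z$, and
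\[
w(y)\ge w(z)-K\,d(z,y)=c-K\bigl(d(x,z)+d(z,y)\bigr)\ge c-K\ell.
\]
Taking $\ell$ arbitrarily close to $d(x,y)$ gives $w(y)\ge\phi(y)$, a contradiction.

With $x\in Y$, $\phi\equiv\inf F$ and $U=\{w<\inf F\}$, the claim shows that $w\ge\inf F$. Next, for $x\in X_{2\eps}$, take
\[
c=w(x),\qquad K=\frac{w(x)-T^-_{2\eps}w(x)}{2\eps},\qquad U=B_{2\eps}(x)\cap\{w<\phi\}.
\]
If $z\in\partial U$ and $d(x,z)=2\eps$, then continuity gives $w(z)\ge T^-_{2\eps}w(x)=\phi(z)$. Hence $w=\phi$ on all of $\partial U$, and $U$ is empty. So $T^-_\eps w(x)\ge w(x)-K\eps$, which is \eqref{e.mid} with $r=\eps$. The same arguments applied to $-w$ give the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}(3)]
Let $w_1,w_2$ be AM extensions of a bounded $F$, both with Lipschitz constant at most $L'$. They are bounded by Lemma~\ref{l.ball}. If $x\notin X_{2\eps}$, there is $y\in Y$ with $d(x,y)<2\eps$, and
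\[
T^+_\eps w_1(x)\le F(y)+3L'\eps\le T^-_\eps w_2(x)+6L'\eps.
\]
By Lemmas~\ref{l.ball} and~\ref{l.comp}, the inequality $T^+_\eps w_1\le T^-_\eps w_2+6L'\eps$ holds on $X_{2\eps}$ as well. So $w_1\le w_2+6L'\eps$ on $X$. Let $\eps\searrow0$, and then exchange $w_1$ and $w_2$.
\end{proof}

\subsection{Halving the step size}

Let $h_\eps$ be the function $h$ of Section~\ref{s.graph} for the graph $E_\eps$. Lemma~\ref{l.lip}, with $U=X\setminus Y$ and $D=Y$, gives
\begin{equation}\label{e.hlip}
|h_\eps(x)-h_\eps(y)|\le L\eps\,\rho_\eps(x,y)\le L\,\bigl(d(x,y)+\eps\bigr),\qquad x,y\in X.
\end{equation}

We now turn each of $h_\eps$ and $h_{2\eps}$ into a supersolution for the other step size. In one direction we again take infima over balls, as is done for graph solutions in \cite{BCR}. In the other we take a lower envelope of cones. (For bounded $F$ the second construction can be skipped: by Lemma~\ref{l.comp}, negating $F$ negates $h_\eps$, so the first gives both inequalities.)

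\begin{lemma}\label{l.half}
For every $\eps>0$, we have $\|h_\eps-h_{2\eps}\|_\infty\le18L\eps$.
\end{lemma}

\begin{proof}
Both functions extend $F$, so \eqref{e.hlip} implies
\begin{equation}\label{e.near}
|h_\eps-h_{2\eps}|\le5L\eps+6L\eps=11L\eps\qquad\text{on }X\setminus X_{4\eps}.
\end{equation}

\smallskip
\noindent\textit{From $\eps$ to $2\eps$.}
Fix $x\in X_{4\eps}$ and put $a_j:=T^-_{j\eps}h_\eps(x)$. For $j=1,2,3$, take the infimum over $B_{j\eps}(x)$ of the identity $2h_\eps=T^+_\eps h_\eps+T^-_\eps h_\eps$. Since $T^-_\eps T^+_\eps h_\eps\ge h_\eps$, we obtain $2a_j\ge a_{j-1}+a_{j+1}$. So $a_0,\dots,a_4$ is a concave sequence, and $a_0+a_4\le2a_2$. This is \eqref{e.mid} with $r=2\eps$. Thus $T^-_{2\eps}h_\eps$ is $2\eps$-superharmonic on $X_{4\eps}$.

By \eqref{e.hlip} and \eqref{e.near}, we have $h_{2\eps}\le T^-_{2\eps}h_\eps+14L\eps$ outside $X_{4\eps}$. Lemma~\ref{l.perron} extends this to all of $X$, so $h_{2\eps}\le h_\eps+14L\eps$.

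\smallskip
\noindent\textit{From $2\eps$ to $\eps$.}
Define
\begin{align*}
c_j&:=\bigl(1-\tfrac j4\bigr)\,T^-_{2\eps}h_{2\eps}+\tfrac j4\,T^+_{2\eps}h_{2\eps}\qquad(j=0,\dots,4),\\
v(x)&:=\inf\bigl\{c_j(z):j\in\{1,2,3\},\ \rho_\eps(x,z)\le j\bigr\}.
\end{align*}
Note that $c_2=h_{2\eps}$ on $X\setminus Y$. We first check that for $y\in X_{2\eps}$,
\begin{equation}\label{e.env}
v(y)\le c_j(z)\qquad\text{whenever }0\le j\le4\text{ and }\rho_\eps(y,z)\le j.
\end{equation}
For $j=1,2,3$ this is the definition. The case $j=0$ holds because $v(y)\le T^-_{2\eps}c_2(y)=c_0(y)$. If $\rho_\eps(y,z)\le4$, then $B_{2\eps}(y)$ meets $B_{2\eps}(z)$, so $c_0(y)\le c_4(z)$. This gives the case $j=4$.

Now let $x\in X_{4\eps}$, $j\in\{1,2,3\}$ and $\rho_\eps(x,z)\le j$. Every $y\in B_\eps(x)$ lies in $X_{2\eps}$ and has $\rho_\eps(y,z)\le j+1$, and some such $y$ has $\rho_\eps(y,z)\le j-1$. By \eqref{e.env},
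\[
T^+_\eps v(x)+T^-_\eps v(x)\le c_{j+1}(z)+c_{j-1}(z)=2c_j(z).
\]
Taking the infimum over $j$ and $z$ shows that $v$ is $\eps$-superharmonic on $X_{4\eps}$.

Since $c_j\ge c_0$, we have $v\ge T^-_{5\eps}h_{2\eps}\ge h_{2\eps}-7L\eps$ by \eqref{e.hlip}. So $v$ is bounded below, and \eqref{e.near} gives $h_\eps\le v+18L\eps$ outside $X_{4\eps}$. By Lemma~\ref{l.perron} the same holds on $X_{4\eps}$, where $v\le c_2=h_{2\eps}$. Together with \eqref{e.near}, this completes the proof.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{t.main}(1) and (2)]
Fix $\eps>0$, and let $\delta$ range over $\eps,\eps/2,\eps/4,\dots$. By Lemma~\ref{l.half}, the functions $h_\delta$ converge to a function $u$, with
\begin{equation}\label{e.rate}
\|h_\delta-u\|_\infty\le18L\,(\delta/2+\delta/4+\cdots)=18L\delta.
\end{equation}
The limit extends $F$, and $\Lip_Xu=L$ by \eqref{e.hlip}.

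To see that $u$ is AM, let $U\subset X\setminus Y$ be open and nonempty, and put $K:=\Lip_{\partial U}u\le L$. Every path that leaves $U$ meets $\partial U$, so the set $D:=\{x:d(x,\partial U)<\delta\}$ contains $\partial_{E_\delta}U$. For $x,z\in D$, passing to nearby points of $\partial U$ gives $|u(x)-u(z)|\le K\,d(x,z)+4L\delta$. Hence, by \eqref{e.rate},
\[
|h_\delta(x)-h_\delta(z)|\le K\delta\,\rho_\delta(x,z)+40L\delta.
\]
Lemma~\ref{l.lip} extends this to $x,z\in U$, and letting $\delta\searrow0$ yields $\Lip_Uu\le K$. The reverse inequality holds by continuity.

Next, let $w$ be any AM extension of $F$, and put $L':=\Lip_Xw\ge L$. If $x\notin X_{2\delta}$, choose $y\in Y$ with $d(x,y)<2\delta$. By \eqref{e.hlip},
\[
h_\delta(x)\le F(y)+3L\delta\le T^-_\delta w(x)+6L'\delta.
\]
Lemmas~\ref{l.ball} and~\ref{l.perron} then give $h_\delta\le T^-_\delta w+6L'\delta\le w+6L'\delta$ on all of $X$. Hence $u\le w$.

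Thus $u$ is the smallest AM extension of $F$, and in particular it does not depend on $\eps$. Finally, Theorem~\ref{t.value} says that $u^\eps$ exists and equals $h_\eps$. So \eqref{e.rate} with $\delta=\eps$ gives $\|u^\eps-u\|_\infty\le18L\eps$ for every $\eps>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS1} S.~N. Armstrong and C.~K. Smart, \emph{An easy proof of Jensen's theorem on the uniqueness of infinity harmonic functions}, Calc. Var. Partial Differential Equations \textbf{37} (2010), 381--384.

\bibitem{AS2} S.~N. Armstrong and C.~K. Smart, \emph{A finite difference approach to the infinity Laplace equation and tug-of-war games}, Trans. Amer. Math. Soc. \textbf{364} (2012), 595--636.

\bibitem{Ar} G. Aronsson, \emph{Extension of functions satisfying Lipschitz conditions}, Ark. Mat. \textbf{6} (1967), 551--561.

\bibitem{ACJ} G. Aronsson, M.~G. Crandall, and P. Juutinen, \emph{A tour of the theory of absolutely minimizing functions}, Bull. Amer. Math. Soc. \textbf{41} (2004), 439--505.

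\bibitem{BB} G. Barles and J. Busca, \emph{Existence and comparison results for fully nonlinear degenerate elliptic equations without zeroth-order term}, Comm. Partial Differential Equations \textbf{26} (2001), 2323--2337.

\bibitem{BCR} L. Bungert, J. Calder, and T. Roith, \emph{Uniform convergence rates for Lipschitz learning on graphs}, arXiv:2111.12370.

\bibitem{CD} T. Champion and L. De Pascale, \emph{Principles of comparison with distance functions for absolute minimizers}, J. Convex Anal. \textbf{14} (2007), 515--541.

\bibitem{CEG} M.~G. Crandall, L.~C. Evans, and R.~F. Gariepy, \emph{Optimal Lipschitz extensions and the infinity Laplacian}, Calc. Var. Partial Differential Equations \textbf{13} (2001), 123--139.

\bibitem{CGW} M.~G. Crandall, G. Gunnarsson, and P. Wang, \emph{Uniqueness of $\infty$-harmonic functions and the eikonal equation}, Comm. Partial Differential Equations \textbf{32} (2007), 1587--1615.

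\bibitem{HW1} F. Han and T. Wang, \emph{Discrete infinity Laplace equations on graphs and tug-of-war games}, arXiv:2311.01915.

\bibitem{HW2} F. Han and T. Wang, \emph{Some existence and uniqueness results for infinity Laplace equations on infinite graphs}, arXiv:2510.27357.

\bibitem{Je} R. Jensen, \emph{Uniqueness of Lipschitz extensions: minimizing the sup norm of the gradient}, Arch. Rational Mech. Anal. \textbf{123} (1993), 51--74.

\bibitem{Ju} P. Juutinen, \emph{Absolutely minimizing Lipschitz extensions on a metric space}, Ann. Acad. Sci. Fenn. Math. \textbf{27} (2002), 57--67.

\bibitem{LG} E. Le Gruyer, \emph{On absolutely minimizing Lipschitz extensions and PDE $\Delta_\infty(u)=0$}, NoDEA Nonlinear Differential Equations Appl. \textbf{14} (2007), 29--55.

\bibitem{Mi} V.~A. Mil'man, \emph{Absolutely minimal extensions of functions on metric spaces}, Sb. Math. \textbf{190} (1999), 859--885.

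\bibitem{NS} A. Naor and S. Sheffield, \emph{Absolutely minimal Lipschitz extension of tree-valued mappings}, Math. Ann. \textbf{354} (2012), 1049--1078; arXiv:1005.2535.

\bibitem{PSSW} Y. Peres, O. Schramm, S. Sheffield, and D.~B. Wilson, \emph{Tug-of-war and the infinity Laplacian}, J. Amer. Math. Soc. \textbf{22} (2009), 167--210.

\end{thebibliography}

\end{document}
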